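\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1]{\medskip\noindent{\bf Proof of #1 }}{\hfill\rule{2.5mm}{2.5mm}\medskip}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Continuous Trading as a Limit of Discrete Trading:\\ An Equilibrium Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equilibrium models with continuous trading are meant to describe markets that open finitely often. Zame (2022) showed that they may fail to do so when trading dates are fixed and consumption must be nonnegative. This paper provides a foundation for such models in Brownian exchange economies. Every dynamically complete equilibrium that is regular at each date and state is a limit of exact Radner equilibria of the same economy with finitely many trading dates. Consumptions, prices and portfolios all converge, and consumption is positive in every state. The trading dates form a fixed grid except on an event of arbitrarily small probability, on which they respond to unusual news. If each date must be announced in advance, convergence holds with an arbitrarily small probability of default, and with no default if the continuous-time portfolios are covered by endowments. The results apply to the economy of Zame's counterexamples.
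\end{abstract}

\section{Introduction}

Equilibrium asset pricing in continuous time rests on the idea that a few long-lived assets, traded often enough, can do the work of a complete set of contingent markets. Kreps (1982) proposed this idea and Duffie and Huang (1985) made it precise for continuous trading. Anderson and Raimondo (2008), Hugonnier, Malamud and Trubowitz (2012), Riedel and Herzberg (2013) and Kramkov (2015) derived it from assumptions on primitives. Actual markets open finitely many times. One would therefore like to know that, in a given economy, the equilibrium with continuous trading is close to an equilibrium with frequent discrete trading.

Zame (2022) shows that it need not be. A consumer who cannot trade between two fixed dates must be able to survive any news that arrives between them. In his examples this requirement keeps every feasible allocation away from the continuous-time allocation, however many dates there are. He concludes that the continuous trading model lacks secure economic foundations, and poses the problem of finding them.

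It may appear that one only has to let trading dates respond to news, or to tolerate a small chance of default. That would repair the hedging problem of one consumer at given prices, but it would not produce an equilibrium. With Brownian information and discrete trading, markets are incomplete and hedges are imperfect. Hedging errors redistribute wealth, redistribution moves prices, and the anticipation of these movements changes earlier prices and hedges. On a fixed grid there are also histories along which the errors pile up until wealth constraints bind. Such histories are rare, but an equilibrium must clear markets after each of them, and the prices that prevail there enter every earlier decision. Even existence is delicate in incomplete markets (Hart, 1975), especially with a continuum of states (Mas-Colell and Zame, 1996).

Theorem 1 of this paper shows that the foundation can nevertheless be built. Fix an economy with any finite number of consumers and Brownian motions, and a dynamically complete equilibrium that is regular at every date and state. For each small $\ep$ we construct a calendar with finitely many trading dates and an {\em exact} equilibrium for that calendar, whose consumptions, prices and portfolios differ from the continuous-time ones by terms of order $\ep$. Information, dividends, endowments and preferences are unchanged. Nobody defaults and nobody consumes a negative amount. With probability at least $1-\ep$ the calendar is a fixed deterministic grid. Example 1 applies the theorem to Zame's economy, where the exceptional event cannot be removed. Example 2 applies it to the familiar model of two investors with different constant relative risk aversions.

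Theorem 2 treats markets in which every session has to be announced at the preceding one. Exact equilibria again converge if contracts are cancelled after an extreme piece of news, an event of probability at most $\ep$. If the continuous-time portfolios are covered by endowments in every state, it suffices to close the market after such news, and all contracts are honored. Example 3 illustrates this case.

Earlier convergence results are of two kinds. The first takes prices as given and approximates gains from trade or optimal utilities; see Duffie and Protter (1992), Kardaras and Platen (2008), and Kreps and Schachermayer (2021). The use of stopping times to control approximation errors path by path belongs to this tradition (Bichteler, 1981; Karandikar, 1995; for hedging, see Rosenbaum and Tankov, 2014). The second kind replaces Brownian motion by a random walk, so that information and payoffs are discretized along with trading. He (1990) is of this kind, and so is the convergence theorem for equilibria of Anderson and Raimondo (2008), which is the closest predecessor of our results. Zame's objection to this approach is that it permits trade every time information moves. We know of no earlier general convergence theorem for exact equilibria in which trading alone is discretized.

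Our method borrows from Cuoco and He (2001) and Dumas and Lyasoff (2012) the description of an incomplete-market equilibrium by stochastic Negishi weights. The new ingredient is a calendar that keeps these weights near their Walrasian values along {\em every} history and turns the forward-backward equilibrium conditions into a contraction. The Conclusion describes what remains open.

\section{Framework}

We use the framework of Zame (2022), with Brownian information as in his examples. The letter $C$ denotes a finite constant that may change from line to line, and ``smooth'' means $C^\infty$.

\subsection{The Static Economy}

Let $B$ be a standard $d$-dimensional Brownian motion on $[0,T]$, let $(\cF_t)$ be its augmented filtration, and put $B^*=\sup_{t\le T}|B(t)|$. There is one good, consumed at dates $0$ and $T$. Consumer $i\in\{1,\dots,I\}$ has consumption set $\R_+\times L^2_+$, endowment $e^i_0>0$ at date $0$, and endowment $e^i=f^i(B(T))$ at date $T$, where $f^i$ is smooth and positive. Her utility is
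$$
U^i(x_0,x)=u^i(x_0)+E\,u^i(x).
$$
The function $u^i$ is smooth on $(0,\infty)$ with $(u^i)'>0>(u^i)''$, the value $u^i(0)$ is the limit from the right, and $E|u^i(e^i)|<\infty$.

We index Pareto optima by {\em weights} $m\in\R^{I-1}_{++}$, with the convention $m^I=1$. When $B(T)=b$, consumptions $c^i(b,m)$ and the state price $\xi(b,m)$ solve
$$
(u^i)'(c^i)=m^i\xi\quad(1\le i\le I),\qquad \sum_ic^i=\sum_if^i(b).
$$
The same equations with the date $0$ endowments define $c^i_0(m)$ and $\xi_0(m)$. Write $z^i=c^i-f^i$ for the net trade. The allocation with weights $m$ is Walrasian when $F(m)=0$, where
$$
F^i(m)=\xi_0(m)\big(c_0^i(m)-e^i_0\big)+E\big[\xi(B(T),m)\,z^i(B(T),m)\big]\qquad(i<I).
$$
Fix a zero $m^*$ of $F$, and write $(x_0^{*i},x^{*i})$ for the Walrasian consumptions.

We assume throughout that there is an open ball $U$ centered at $m^*$ on which these equations have solutions with positive consumptions. We also assume that $f^i$, $1/\xi$, $\xi$, $c^i$, and each derivative of $\xi$ and $c^i$ with respect to $m$, are bounded by $C\exp(C|b|)$, uniformly for $m\in U$.

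\subsection{The Dynamic Economy}

\subsubsection{Assets and Continuous Trading}

There are $d+1$ assets in zero net supply. They pay $A=g(B(T))$ at date $T$, where $g=(g_0,\dots,g_d)$ is smooth and bounded by $C\exp(C|b|)$. Asset $0$ is a bond: $g_0\equiv1$. With $X=b+B(T-t)$, define
$$
\Pi(t,b,m)=E\big[\xi(X,m)g(X)\big],\qquad V^i(t,b,m)=E\big[\xi(X,m)z^i(X,m)\big].
$$
These are the values of the assets and of the net trades, in units of marginal utility. We treat $\Pi\in\R^{d+1}$ and $V=(V^i)_{i<I}$ as columns and write $H=(\Pi,V)$. The function $H$ is smooth on $[0,T]\times\R^d\times U$ and solves $H_t+\frac12\Delta_bH=0$.\footnote{For smoothness up to $t=T$ near a given $b$, split the terminal data with a smooth cutoff. The compactly supported part can be differentiated under the expectation. In the other part the derivatives in $(t,b)$ fall on the heat kernel away from its singularity.} Moreover $H$, its derivatives in $m$, and $1/\Pi_0$ are bounded by $C\exp(C|b|)$; for the last of these use Jensen's inequality.

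Markets are dynamically complete if
\begin{itemize}
\item[(R1)] the square matrix $\cM=(\Pi,\Pi_b)$ is invertible on $[0,T]\times\R^d\times U$.
\end{itemize}
Define $\Theta=(V,V_b)\cM^{-1}$, so that
\begin{equation}\label{hedge}
V=\Theta\Pi,\qquad V_b=\Theta\Pi_b .
\end{equation}
The rows $\Theta^i$ are portfolios, and we put $\Theta^I=-\sum_{i<I}\Theta^i$. By It\^o's formula they finance the net trades. The {\em continuous-time equilibrium} has prices (in units of the bond), portfolios and date $0$ bond price
$$
S^*(t)=\frac{\Pi}{\Pi_0}(t,B(t),m^*),\quad \theta^{*i}(t)=\Theta^i(t,B(t),m^*),\quad q^*=\frac{\Pi_0(0,0,m^*)}{\xi_0(m^*)}.
$$

\subsubsection{Regularity}

At $(t,b)$, consider the continuation economy in which consumer $i$ owns her endowment and the portfolio $\Theta^i(t,b,m)$. By (\ref{hedge}), $m$ describes a Walrasian equilibrium of this economy. The derivative of its budget equations with respect to the weights is
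$$
J=V_m-\Theta\Pi_m .
$$
We call the continuous-time equilibrium {\em regular} if it satisfies (R1) and
\begin{itemize}
\item[(R2)] $J$ is invertible on $[0,T]\times\R^d\times U$;
\item[(R3)] $DF(m^*)$ is invertible.
\end{itemize}
Thus (R3) is regularity in the sense of Debreu (1970), and (R2) asks the same of the continuation economies. It says that a small transfer of wealth can be absorbed by a small change in the weights. The following criteria are proved in Appendix B; part (c) is the classical gross substitutes case.

\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(a)] (R1) holds if $d=1$ and $g_1'>0$, or if $g_j(b)=b_j$ for $1\le j\le d$.
\item[(b)] Given (R1), conditions (R2) and (R3) hold if $\xi(b,m)/\xi_0(m)$ does not depend on $m$. This is so if the aggregate endowment is constant across dates and states, or if the consumers have the same constant relative risk aversion.
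\item[(c)] Given (R1), conditions (R2) and (R3) hold if relative risk aversions are at most $1$ and $f^i(b')+\Theta^i(t,b,m)\cdot g(b')\ge0$ for all $i,t,b,b'$ and $m\in U$.
\end{itemize}
\end{lemma}

\subsubsection{Discrete Trading}

A {\em calendar} is a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots\le T$ that, almost surely, increases strictly until it reaches $T$ and reaches $T$ after finitely many steps. The market is open at the dates $\tau_k<T$ and at no others. A {\em price system} consists of a date $0$ bond price $q>0$ and $\cF_{\tau_k}$-measurable price vectors $S_k\in\R^{d+1}$, quoted in units of the bond.

A {\em trading strategy} specifies an $\cF_{\tau_k}$-measurable portfolio $\varphi_k\in\R^{d+1}$ at each open date. It is {\em self-financing} if $\varphi_k\cdot S_k=\varphi_{k-1}\cdot S_k$ at each open date after the first. It is {\em admissible} if $\sup_k(\varphi_k\cdot S_k)^-\in L^2$; this only serves to exclude doubling. It {\em supports} the plan $(x_0,x)$ for consumer $i$ if
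$$
x_0+q\,\varphi_0\cdot S_0=e^i_0,\qquad x=e^i+\varphi_{\rm last}\cdot A,
$$
where $\varphi_{\rm last}$ is the portfolio chosen at the last open date.

\subsubsection{Discrete Equilibrium}

A {\em discrete (Radner) equilibrium} for a calendar consists of a price system, admissible self-financing strategies $\theta^i$, and plans $(x^i_0,x^i)\in\R_+\times L^2_+$ such that
\begin{itemize}
\item[(i)] $\theta^i$ supports $(x^i_0,x^i)$;
\item[(ii)] no admissible self-financing strategy supports a plan in $\R_+\times L^2_+$ that consumer $i$ prefers;
\item[(iii)] $\sum_i\theta^i_k=0$ at every open date, and the goods markets clear.
\end{itemize}
Optimization, market clearing and the terminal wealth constraint are all required to hold exactly.

\section{Responsive Calendars}

Our main result allows the market to open in response to news. It needs this possibility only on an event of small probability.

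\begin{theorem}\label{thm:main}
Suppose the continuous-time equilibrium is regular. There are a constant $C$ and a nondecreasing function $K:\R_+\to\R_+$ with the following property. For every sufficiently small $\ep>0$ there are a calendar with $\tau_{k+1}-\tau_k\le\ep$ and a discrete equilibrium for this calendar such that:
\begin{itemize}
\item[(a)] with probability at least $1-\ep$, the calendar coincides with a fixed finite set of deterministic dates;
\item[(b)] almost surely, every consumer's consumption is positive and
$$
|q-q^*|+|x^i_0-x_0^{*i}|\le C\ep,\qquad |x^i-x^{*i}|\le C\ep\exp(C|B(T)|);
$$
\item[(c)] almost surely, at every open date,
$$
|S_k-S^*(\tau_k)|+|\theta^i_k-\theta^{*i}(\tau_k)|\le\ep\,K(|B(\tau_k)|).
$$
\end{itemize}
\end{theorem}

The proof is in Appendix A. As $\ep\to0$, consumptions converge in $L^p$ for every $p<\infty$. Prices and portfolios, held constant between trading dates, converge uniformly in time along almost every path. The calendar is a function of the path of $B$ alone, so no consumer can influence it.

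The proof rests on two orders of magnitude. Over a step of length $h$, the hedging error is of order $h$ and has mean zero, and it moves the weights by an amount of order $h$. Its effect on earlier prices is only of order $h^2$, because the consumers' first-order conditions cancel the linear terms. We group the steps into phases. In phase $n$ the absolute movements of the weights may add up to $\ep/n$, but the phase is cut short as soon as these movements fail to offset one another. Its net effect is then at most of order $(\ep/n)^{4/3}$. Since $\sum1/n$ diverges, the calendar reaches $T$. Since $\sum n^{-4/3}$ converges, the weights stay near $m^*$ along every history, and no wealth constraint ever binds. Finally, the step length is at least halved from one phase to the next. This makes the influence of the future on the present weak enough for a contraction argument.

\medskip

\noindent{\bf Example 1 } Consider the economy of Zame (2022). Here $d=1$ and two consumers have the same felicity function. Their endowments are $(1,f(B(T)))$ and $(3,4-f(B(T)))$. The function $f$ is smooth, takes values in $(1,4)$, tends to $1$ at $\pm\infty$, and satisfies $f(0)>3$ and $Ef(B(T))<2$. Let $g_1$ have a positive derivative and at most exponential growth. This includes bounded dividends, as in his first example, and the Black--Scholes dividend $g_1=\exp$, as in his second.

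The aggregate endowment is constant, so the equilibrium is regular by Lemma \ref{lem:reg}(a) and (b). Walrasian consumptions are constant, and $x^{*1}=(1+Ef(B(T)))/2<3/2$. In the equilibria of Theorem \ref{thm:main}, terminal consumption is $c^i(B(T),m)$ for a random $m$ with $|m-m^*|\le2\ep$ (see Appendix A). Since $c^i$ does not depend on $b$ here, we obtain
$$
|x^i-x^{*i}|\le C\ep\quad\mbox{almost surely.}
$$

Compare Zame's argument for a deterministic calendar. Given the information at the last trade, $B(T)$ has full support. Consumer 1's last portfolio must therefore satisfy $\varphi\cdot g(b)\ge-f(b)$ for all $b$. The left side is monotone in $b$ and $f(\pm\infty)=1$, so $\varphi\cdot g\ge-1$. Hence $x^1>2$ whenever $f(B(T))>3$, whatever the prices. The probability $1-\ep$ in part (a) thus cannot be replaced by $1$. $\Box$

\medskip

\noindent{\bf Example 2 } Two consumers with marginal utilities $c^{-\gamma_1}$ and $c^{-\gamma_2}$, $\gamma_1\ne\gamma_2$, share a lognormal dividend: $d=1$, $g_1(b)=\exp b$, and $f^i=\sigma_ig_1$ with $\sigma_1+\sigma_2=1$. This is the terminal-consumption version of the two-investor models of Dumas (1989) and Wang (1996). Prices now depend on the distribution of wealth. We check regularity for all $\gamma_1,\gamma_2>0$ and all $T$.

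Both consumptions lie between $C^{-1}\exp(-C|b|)$ and $\exp|b|$. The derivatives of $\log c^i$ and $\log\xi$ in $\log m$ are bounded functions of the consumption shares. So the growth assumptions hold, and Lemma \ref{lem:reg}(a) gives (R1). The division of the date $0$ endowment enters $F/\xi_0$ only as an additive constant. By Sard's theorem, (R3) holds at every equilibrium for almost every division.

For (R2), replace $(b,m)$ by $(b+a,\,m\exp((\gamma_2-\gamma_1)a))$. This multiplies both consumptions by $\exp a$. It therefore multiplies $\Pi_0$ by $\exp(-\gamma_2a)$, and $\Pi_1$ and $V$ by $\exp((1-\gamma_2)a)$. Differentiating at $a=0$ and using (\ref{hedge}) gives
$$
(\gamma_2-\gamma_1)\,mJ=(1-\gamma_2)(V-\Theta_1\Pi_1)+\gamma_2\Theta_0\Pi_0=\Theta_0\Pi_0 .
$$
So $J\neq0$ unless the bond position $\Theta_0$ vanishes. If it did, (\ref{hedge}) would give $\partial_b(V/\Pi_1)=0$. But $V/\Pi_1+\sigma_1$ is a weighted mean of consumer 1's consumption share, and the derivative of that share in $b$ never vanishes. By formula (\ref{cov}) in Appendix B, $\partial_b(V/\Pi_1)\ne0$ for $t<T$, and for $t=T$ this is immediate. Thus (R2) holds and Theorem \ref{thm:main} applies. $\Box$

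\section{Scheduled Calendars}

The calendar in Theorem \ref{thm:main} can open the market at the instant when news becomes large. A market organized as a sequence of auctions, as proposed by Budish, Cramton and Shim (2015), may be unable to do this. Call a calendar {\em scheduled} if $\tau_{k+1}$ is $\cF_{\tau_k}$-measurable, so that each session is announced at the preceding one. The last trading date is then a stopping time, and the argument in Example 1 still applies. Some further provision is needed.

We add a circuit breaker. The market {\em halts} at the first $\tau_{k+1}$ for which
$$
|B(\tau_{k+1})-B(\tau_k)|>(\tau_{k+1}-\tau_k)^{3/8},
$$
and it is not open at that date or later. We consider two rules for the outstanding contracts. If they are {\em cancelled}, each consumer consumes her endowment $e^i$. This is a simple form of the default that Zame suggests as a possible remedy. If they are {\em honored}, she consumes $e^i+\varphi_{\rm last}\cdot A$, as before. Consumers know the rule, and equilibrium is otherwise defined as in Section 2.

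Say that the continuous-time portfolios are {\em covered} if the $f^i$ and $g$ are bounded and there is a $\kappa>0$ such that
\begin{equation}\label{cover}
f^i(b')+\Theta^i(t,b,m)\cdot g(b')\ge\kappa\qquad\mbox{for all } i,t,b,b'\mbox{ and }m\in U .
\end{equation}

\begin{theorem}\label{thm:sched}
Suppose the continuous-time equilibrium is regular, and that either
\begin{itemize}
\item[(a)] contracts are cancelled after a halt, or
\item[(b)] contracts are honored after a halt, and the continuous-time portfolios are covered.
\end{itemize}
Then for every sufficiently small $\ep>0$ there are a scheduled calendar with $\tau_{k+1}-\tau_k\le\ep$ and a discrete equilibrium with the following properties. With probability at least $1-\ep$, no halt occurs and the calendar coincides with a fixed finite set of deterministic dates. Consumption is positive. The estimates of Theorem \ref{thm:main} hold at date $0$, at every open date and, if no halt occurs, at date $T$. Terminal consumptions converge to $x^{*i}$ in $L^p$ for every $p<\infty$.
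\end{theorem}

This is also proved in Appendix A. Part (a) applies to Examples 1 and 2. In part (b), the inequality (\ref{cover}) is necessary apart from its strictness. Any portfolio may have to be held until $T$, and $B(T)$ has full support on the event that it is. Feasibility therefore forces $f^i+\theta^i_k\cdot g\ge0$ everywhere, at each open date. If portfolios converge, then (\ref{cover}) holds at $m^*$ with $\kappa=0$.

\medskip

\noindent{\bf Example 3 } Modify Example 1 by giving each consumer $2$ units at date $0$. Let $0<g_1<1$, and let $f=\psi\circ g_1$, where $\psi$ is smooth with $|\psi-2|\le1/4$ and $|\psi'|\le1/2$. The equilibrium is again regular, and each Walrasian consumption is at least $15/8$. By (\ref{cov}), each stock position is at most $1/2$ in absolute value. The left side of (\ref{cover}) is a function of $g_1(b')\in(0,1)$ with slope at most $1$ in absolute value, and its conditional mean is $c^i(m)$. So it is at least $c^i(m)-1$, and the portfolios are covered if $U$ is small. Here announced sessions suffice, with no default at all. $\Box$

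\section{Conclusion}

Zame's examples show that a fixed grid of trading dates can leave an economy far from its continuous-time equilibrium. We have shown that, for regular equilibria, this gap is closed by provisions that are almost never used: a calendar that responds to unusual news, or the cancellation of contracts after such news. With either provision, the continuous-time model approximates the consumptions, prices and portfolios of an exact equilibrium with finitely many trading dates.

The results have limits. First, we require (R1) and (R2) at every date and state, whereas the existence theory that begins with Anderson and Raimondo (2008) allows volatility to degenerate on a null set. Our argument does not carry a trading step across such a set. Second, we construct one convergent family of equilibria, and do not claim that all discrete equilibria converge. Third, the calendar is designed for the proof. Its grid is very fine and not uniform, and we give no bound on the expected number of dates. Finally, we do not know whether exact equilibria converge on purely deterministic calendars, without a circuit breaker, when portfolios are covered. An answer seems to require an analysis of the rare histories on which wealth constraints bind.

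\begin{thebibliography}{99}

\bibitem{AR} Anderson, R.M. and R.C. Raimondo (2008), ``Equilibrium in continuous-time financial markets: endogenously dynamically complete markets,'' {\em Econometrica} 76, 841--907.

\bibitem{Bi} Bichteler, K. (1981), ``Stochastic integration and $L^p$-theory of semimartingales,'' {\em Annals of Probability} 9, 49--89.

\bibitem{BCS} Budish, E., P. Cramton and J. Shim (2015), ``The high-frequency trading arms race: frequent batch auctions as a market design response,'' {\em Quarterly Journal of Economics} 130, 1547--1621.

\bibitem{CH} Cuoco, D. and H. He (2001), ``Dynamic aggregation and computation of equilibria in finite-dimensional economies with incomplete financial markets,'' {\em Annals of Economics and Finance} 2, 265--296.

\bibitem{De} Debreu, G. (1970), ``Economies with a finite set of equilibria,'' {\em Econometrica} 38, 387--392.

\bibitem{DH} Duffie, D. and C.-F. Huang (1985), ``Implementing Arrow--Debreu equilibria by continuous trading of few long-lived securities,'' {\em Econometrica} 53, 1337--1356.

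\bibitem{DP} Duffie, D. and P. Protter (1992), ``From discrete- to continuous-time finance: weak convergence of the financial gain process,'' {\em Mathematical Finance} 2, 1--15.

\bibitem{Du} Dumas, B. (1989), ``Two-person dynamic equilibrium in the capital market,'' {\em Review of Financial Studies} 2, 157--188.

\bibitem{DL} Dumas, B. and A. Lyasoff (2012), ``Incomplete-market equilibria solved recursively on an event tree,'' {\em Journal of Finance} 67, 1897--1941.

\bibitem{Ha} Hart, O. (1975), ``On the optimality of equilibrium when the market structure is incomplete,'' {\em Journal of Economic Theory} 11, 418--443.

\bibitem{He} He, H. (1990), ``Convergence from discrete- to continuous-time contingent claims prices,'' {\em Review of Financial Studies} 3, 523--546.

\bibitem{HMT} Hugonnier, J., S. Malamud and E. Trubowitz (2012), ``Endogenous completeness of diffusion driven equilibrium markets,'' {\em Econometrica} 80, 1249--1270.

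\bibitem{JS} Jacod, J. and A.N. Shiryaev (1998), ``Local martingales and the fundamental asset pricing theorems in the discrete-time case,'' {\em Finance and Stochastics} 2, 259--273.

\bibitem{Ka} Karandikar, R.L. (1995), ``On pathwise stochastic integration,'' {\em Stochastic Processes and their Applications} 57, 11--18.

\bibitem{KP} Kardaras, C. and E. Platen (2008), ``Multiplicative approximation of wealth processes involving no-short-sales strategies via simple trading,'' arXiv:0812.0033.

\bibitem{Kra} Kramkov, D. (2015), ``Existence of an endogenously complete equilibrium driven by a diffusion,'' {\em Finance and Stochastics} 19, 1--22.

\bibitem{Kr} Kreps, D.M. (1982), ``Multiperiod securities and the efficient allocation of risk: a comment on the Black--Scholes option pricing model,'' in J. McCall (ed.), {\em The Economics of Information and Uncertainty}, University of Chicago Press.

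\bibitem{KS} Kreps, D.M. and W. Schachermayer (2021), ``Asymptotic synthesis of contingent claims with controlled risk in a sequence of discrete-time markets,'' {\em Theoretical Economics} 16, 25--47.

\bibitem{MZ} Mas-Colell, A. and W.R. Zame (1996), ``The existence of security market equilibrium with a non-atomic state space,'' {\em Journal of Mathematical Economics} 26, 63--84.

\bibitem{RH} Riedel, F. and F. Herzberg (2013), ``Existence of financial equilibria in continuous time with potentially complete markets,'' {\em Journal of Mathematical Economics} 49, 398--404.

\bibitem{RT} Rosenbaum, M. and P. Tankov (2014), ``Asymptotically optimal discretization of hedging strategies with jumps,'' {\em Annals of Applied Probability} 24, 1002--1048.

\bibitem{Wa} Wang, J. (1996), ``The term structure of interest rates in a pure exchange economy with heterogeneous investors,'' {\em Journal of Financial Economics} 41, 75--110.

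\bibitem{Za} Zame, W.R. (2022), ``Asset trading in continuous time: a cautionary tale,'' arXiv:2207.03397.

\end{thebibliography}

\section*{Appendix A: Proofs of Theorems 1 and 2}

We prove the theorems together. {\em Case I} refers to Theorem \ref{thm:main}, {\em Case C} to cancelled contracts, and {\em Case H} to honored contracts. Matrices carry the operator norm, and ${\rm Id}$ is the $d\times d$ identity. Let $U'$ be the closed ball centered at $m^*$ with half the radius of $U$. Lemmas \ref{lem:step} and \ref{lem:cal} are proved in Appendix B.

\subsection*{Step 1: One trading period}

Let $W$ be a standard $d$-dimensional Brownian motion and let $0<h\le1$. In Case I, let $s$ be the smaller of $1$ and the first time at which $|W|=h^{-1/8}$. In Cases C and H let $s=1$. Put
$$
\beta=W(s),\qquad\chi=\beta\beta^\top-s\,{\rm Id},\qquad w=1+|\beta|^2 .
$$
Note that $|\chi|\le w$. Let $\nu_h$ be the law of $(s,\beta)$ restricted to
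$$
E_h=\{(s,\beta):0<s\le1,\ |\beta|\le h^{-1/8}\}.
$$
In Case I it is a probability measure. In the other cases the missing mass is the probability of a halt.

The data of the one-period problem are $(t,b,m)$ with $m\in U'$, a length $h\le T-t$, and a Borel function $\eta=(\eta^\Pi,\eta^V):E_h\to\R^{d+1}\times\R^{I-1}$ with supremum norm $\|\eta\|\le1$. The term $h\eta$ will be the correction to next period's values caused by future hedging errors. The unknowns are a Borel function $\mu:E_h\to\R^{I-1}$ and a matrix $\theta$ with rows $\theta^1,\dots,\theta^{I-1}$. Put $\theta^I=-\sum_{i<I}\theta^i$ and
$$
t'=t+hs,\quad b'=b+\sqrt h\,\beta,\quad m'=m+h\mu,\quad(\Pi',V')=H(t',b',m')+h\eta .
$$
In Cases I and C put $\Psi^i=0$. In Case H put
$$
\Psi^i=E\Big[(u^i)'\big(f^i(X)+\theta^i\cdot g(X)\big)\,g(X)\ ;\ |W(1)|>h^{-1/8}\Big],
$$
where $X$ is the sum of $b+\sqrt h\,W(1)$ and an independent centered normal vector with covariance $(T-t-h){\rm Id}$. The equations to be solved are
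\begin{align}
V'&=\theta\,\Pi'\quad\mbox{on }E_h,\label{budget}\\
\int m'^{\,i}\,\Pi'\,d\nu_h+\Psi^i&=m^i\Big(\int\Pi'\,d\nu_h+\Psi^I\Big)\qquad(i<I).\label{euler}
\end{align}
The first says that the portfolios finance next period's wealth. The second says that all consumers agree on current prices. For a solution, define the drift
\begin{equation}\label{drift}
D=\int H(t',b',m')\,d\nu_h+(\Psi^I,\theta\Psi^I)-H(t,b,m).
\end{equation}

\begin{lemma}\label{lem:step}
There are a nondecreasing function $L:\R_+\to[1,\infty)$ and a smooth family $\Gamma(t,b,m)$ of linear maps from symmetric matrices to $\R^{I-1}$ with the following properties. Fix $R$ and write $L=L(R)$. On $[0,T]\times\{|b|\le R\}\times U'$ we have $\Pi_0\ge2/L$, and $\Gamma$ is bounded by $L$ and is $L$-Lipschitz. If $|b|\le R$ and $h\le1/L$, then (\ref{budget})--(\ref{euler}) have a solution, depending measurably on the data, such that $m'\in U$ and:
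\begin{itemize}
\item[(i)] $|\mu|\le Lw$, \ $|\theta-\Theta(t,b,m)|\le L\sqrt h$, \ and $|D|\le Lh^2$;
\item[(ii)] $|\mu-\Gamma(t,b,m)\chi|\le L(\|\eta\|+h^{3/8})w$;
\item[(iii)] the solutions for $(m,\eta)$ and $(\tilde m,\tilde\eta)$, with the same $t,b,h$, satisfy
$$
|\mu-\tilde\mu|\le Lw\,\Delta,\qquad|D-\tilde D|\le Lh^2\Delta,
$$
where $\Delta=|m-\tilde m|+\|\eta-\tilde\eta\|$;
\item[(iv)] in Case H, $f^i+\theta^i\cdot g\ge\kappa/2$ everywhere, for each $i\le I$.
\end{itemize}
\end{lemma}

\subsection*{Step 2: The calendar}

Choose $R_\ep$ with $P(B^*>R_\ep-1)\le\ep/2$. The calendar is divided into phases $n=1,2,\dots$, the first of which starts at $\tau_0=0$. If phase $n$ starts at time $t_n$ with $B(t_n)=b_n$, put
$$
a_n=\frac\ep n,\qquad L_n=L\big(\max\{R_\ep,|b_n|+1\}\big),\qquad\ell_n=\frac{a_n}{4(d+1)L_n}.
$$
Let $\bar h_1=\ell_1^5$. For $n>1$, let $\bar h_n$ be the smaller of $\ell_n^5$ and half the last step length $h_k$ used in phase $n-1$.

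A step of phase $n$ that starts at $\tau_k<T$ has nominal length
$$
h_k=\min\{\bar h_n,\ T-\tau_k\}.
$$
Define $s_k,\beta_k,\chi_k,w_k$ as in Step 1, using $h=h_k$ and the Brownian motion $W^k(u)=h_k^{-1/2}\big(B(\tau_k+h_ku)-B(\tau_k)\big)$, $0\le u\le1$. Set $\tau_{k+1}=\tau_k+h_ks_k$. The phase ends at the first $\tau_{k+1}$ at which one of the following holds, the sums being over the steps of the phase so far:
$$
\mbox{(P1)}\ \sum h_j\ge\ell_n,\qquad\mbox{(P2)}\ |B(\tau_{k+1})-b_n|\ge a_n^{1/3},\qquad\mbox{(P3)}\ \Big|\sum h_j\chi_j\Big|\ge\ell_n^2 .
$$
The next phase starts at that date. The construction stops when $\tau_k=T$. In Cases C and H the dates are defined whether or not a halt has occurred, and the calendar is scheduled.

\begin{lemma}\label{lem:cal}
For small $\ep$, the construction stops after finitely many steps almost surely. With probability at least $1-\ep$, it produces a fixed finite set of deterministic dates and $|\beta_k|<h_k^{-1/8}$ for all $k$.
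\end{lemma}

A {\em node} is a history $(s_j,\beta_j)_{j<k}$ with $(s_j,\beta_j)\in E_{h_j}$ for all $j<k$. It determines $\tau_k$ and $B(\tau_k)$, and it is {\em terminal} if $\tau_k=T$. A nonterminal node also determines $h_k$ and the phase $n(k)$ of the next step. By the strong Markov property, given $\cF_{\tau_k}$, its successors have the law $\nu_{h_k}$.

We record three bounds that hold along every sequence of nodes. First,
\begin{equation}\label{geom}
h_j\le2^{-r}h_k\qquad\mbox{if }j\ge k\mbox{ and }n(j)=n(k)+r .
\end{equation}
Second, a single step of phase $n$ has $h_j\le\ell_n$ and $h_jw_j\le2h_j^{3/4}\le\ell_n^2$. By (P1) and (P3), sums over any initial part of phase $n$ therefore satisfy
\begin{equation}\label{phase1}
\sum h_j\le2\ell_n,\qquad\Big|\sum h_j\chi_j\Big|\le2\ell_n^2 .
\end{equation}
Third, $w=1+ds+{\rm tr}\,\chi$, so $\sum h_jw_j\le2(d+1)\ell_n+2d\ell_n^2$. Hence
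\begin{equation}\label{phase2}
L_n\sum h_j\le L_n\sum h_jw_j\le a_n .
\end{equation}
Each step of phase $n$ starts with $|B(\tau_k)|\le|b_n|+1$ and has $h_k\le1/L_n$. So Lemma \ref{lem:step} applies to it with the constant $L_n$.

\subsection*{Step 3: The weights stay near $m^*$}

Consider Borel functions $y=(y^\Pi,y^V)$ on the set of nodes, with values in $\R^{d+1}\times\R^{I-1}$, that vanish at terminal nodes. Write $y_k$ for the value at a node of length $k$, and put
$$
\|y\|=\sup\frac{|y_k|}{\sqrt{a_{n(k)}}\;h_k},
$$
the supremum being over all nonterminal nodes. The unit ball ${\cal Y}$ of this norm is complete.

Fix $y\in{\cal Y}$. By (R3), $F$ has a Lipschitz inverse near $m^*$. Since $|y_0|\le\ep^5$, we can define $m_0$ near $m^*$ by
\begin{equation}\label{init}
F(m_0)+y^V_0=0,
\end{equation}
and $|m_0-m^*|\le C\ep^5$. Given $m_k\in U'$ at a nonterminal node, apply Lemma \ref{lem:step} to $(\tau_k,B(\tau_k),m_k)$ and $h_k$, with $\eta_k=y_{k+1}/h_k$ regarded as a function of the successor node. Both $h_k$ and $a_{n(k)}$ are nonincreasing in $k$, so $\|\eta_k\|\le\sqrt{a_{n(k)}}$. The lemma gives $\theta_k,\mu_k,D_k$, and we set $m_{k+1}=m_k+h_k\mu_k$.

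We claim that, for small $\ep$,
\begin{equation}\label{close}
|m_k-m^*|\le2\ep\qquad\mbox{at every node.}
\end{equation}
In particular $m_k\in U'$, so the recursion can always continue. Argue by induction along a history. By Lemma \ref{lem:step}(i) and (\ref{phase2}), the weights move by at most $a_n$ during any initial part of phase $n$. Let $\Gamma_j$ be the value of $\Gamma$ at the start of step $j$, and $\bar\Gamma$ its value at the start of the phase. The net change over a completed phase is
$$
\sum h_j\mu_j=\bar\Gamma\sum h_j\chi_j+\sum h_j(\Gamma_j-\bar\Gamma)\chi_j+\sum h_j(\mu_j-\Gamma_j\chi_j).
$$
By (\ref{phase1}), the first term is at most $2L_n\ell_n^2\le a_n^2$. At the start of each step, time, $B$ and the weights have moved by at most $\ell_n$, $a_n^{1/3}$ and $a_n$ since the phase began. So $|\Gamma_j-\bar\Gamma|\le3L_na_n^{1/3}$, and by (\ref{phase2}) the second term is at most $3a_n^{4/3}$. By Lemma \ref{lem:step}(ii) and (\ref{phase2}), the third is at most $a_n(\sqrt{a_n}+\bar h_n^{3/8})\le2a_n^{4/3}$. Adding the completed phases and the current one, we get
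$$
|m_k-m^*|\le C\ep^5+6\ep^{4/3}\sum_{n\ge1}n^{-4/3}+\ep\le2\ep .
$$

\subsection*{Step 4: The fixed point}

At each node define
$$
({\cal T}y)_k=E\Big[\sum_{j\ge k}D_j\ \Big|\ \mbox{node}\Big].
$$
The expectation is computed with the kernels $\nu_{h_j}$, and $D_j=0$ once the history has reached $T$ or halted. Let $n=n(k)$. By Lemma \ref{lem:step}(i), (\ref{geom}) and (\ref{phase1}), along every continuation,
$$
\sum_{j\ge k}|D_j|\le\sum_{r\ge0}2^{-r}h_k\,L_{n+r}\sum_{n(j)=n+r}h_j\le\sum_{r\ge0}2^{-r}h_k\,a_{n+r}\le2a_nh_k .
$$
Hence $\|{\cal T}y\|\le2\sqrt\ep$, and ${\cal T}$ maps ${\cal Y}$ into itself.

Now let $y,\tilde y\in{\cal Y}$ and $\delta=\|y-\tilde y\|$. The calendar is the same for both. By (\ref{init}), $|m_0-\tilde m_0|\le Ch_0\sqrt\ep\,\delta\le\sqrt\ep\,\delta$. For a step of phase $n$ we have $\|\eta_k-\tilde\eta_k\|\le\sqrt{a_n}\,\delta$, so Lemma \ref{lem:step}(iii) gives
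$$
|m_{k+1}-\tilde m_{k+1}|\le(1+L_nh_kw_k)|m_k-\tilde m_k|+L_nh_kw_k\sqrt{a_n}\,\delta .
$$
Iterate this and use (\ref{phase2}). For $\ep\le1/4$ and $n(k)=n$,
$$
|m_k-\tilde m_k|\le\exp\Big(\sum_{l\le n}a_l\Big)\Big(\sqrt\ep+\sum_{l\le n}a_l^{3/2}\Big)\delta\le(3n)^\ep\big(\sqrt\ep+3\ep^{3/2}\big)\delta\le3\sqrt{\ep n}\;\delta .
$$
By Lemma \ref{lem:step}(iii) again, $|D_j-\tilde D_j|\le4\sqrt{\ep\,n(j)}\;L_{n(j)}h_j^2\,\delta$. Sum as before, noting that $a_l\sqrt{\ep l}=\ep\sqrt{a_l}$:
$$
\sum_{j\ge k}|D_j-\tilde D_j|\le4\ep\,\delta\,h_k\sum_{r\ge0}2^{-r}\sqrt{a_{n+r}}\le8\ep\,\delta\,\sqrt{a_n}\,h_k .
$$
Thus $\|{\cal T}y-{\cal T}\tilde y\|\le8\ep\|y-\tilde y\|$. For small $\ep$, ${\cal T}$ has a fixed point $y\in{\cal Y}$, which we use from now on.

\subsection*{Step 5: Prices, portfolios and consumptions}

Put $(\widehat\Pi_k,\widehat V_k)=H(\tau_k,B(\tau_k),m_k)+y_k$, and let $N_k$ be the bond coordinate of $\widehat\Pi_k$. At a nonterminal node $|y_k|\le h_k\le1/L_{n(k)}$, so $N_k\ge\frac12\Pi_0(\tau_k,B(\tau_k),m_k)>0$. It follows that $\widehat\Pi_k$, $\widehat V_k$ and $1/N_k$ are bounded by $C\exp(CB^*)$, which has moments of all orders. Define
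$$
S_k=\widehat\Pi_k/N_k,\qquad q=N_0/\xi_0(m_0),\qquad x^i_0=c^i_0(m_0).
$$
Give consumer $i$ the portfolios $\theta^i_k$ of Step 3. They sum to zero. Put $\widehat V^I_k=-\sum_{i<I}\widehat V^i_k$.

The fixed point satisfies $y_k=D_k+\int y_{k+1}\,d\nu_{h_k}$. With (\ref{drift}), this gives
\begin{equation}\label{mart}
\widehat\Pi_k=\int\widehat\Pi_{k+1}\,d\nu_{h_k}+\Psi^I_k,\qquad\widehat V_k=\int\widehat V_{k+1}\,d\nu_{h_k}+\theta_k\Psi^I_k .
\end{equation}
Equation (\ref{budget}) says that $\widehat V_{k+1}=\theta_k\widehat\Pi_{k+1}$, and then (\ref{mart}) gives $\widehat V_k=\theta_k\widehat\Pi_k$. So $\theta_k\widehat\Pi_{k+1}=\theta_{k+1}\widehat\Pi_{k+1}$ at every open date, and the strategies are self-financing. They are admissible because $\theta^i_k\cdot S_k=\widehat V^i_k/N_k$. By (\ref{init}),
$$
q\,\theta^i_0\cdot S_0=\widehat V^i_0/\xi_0(m_0)=e^i_0-x^i_0 .
$$
At a terminal node $y_k=0$, so $\widehat\Pi_k=\xi A$ and $\widehat V^i_k=\xi z^i$, evaluated at $(B(T),m_k)$. The supported consumption is therefore
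\begin{equation}\label{cons}
x^i=e^i+\theta^i_{k-1}\cdot A=c^i(B(T),m_k)>0 .
\end{equation}
After a halt, $x^i=e^i$ in Case C. In Case H, Lemma \ref{lem:step}(iv) and market clearing show that $x^i$ lies between $\kappa/2$ and $\sup\sum_jf^j$. In all cases the goods markets clear and $x^i\in L^2_+$. Utilities are finite by our growth and integrability assumptions, since $|u^i(c)-u^i(1)|\le\max\{(u^i)'(c),(u^i)'(1)\}\,|c-1|$.

\subsection*{Step 6: Optimality}

Fix $i\le I$. Define $Y_k=m^i_k\widehat\Pi_k$ at nodes, and keep it constant after a terminal node. After a halt put $Y_k=0$ in Case C, and $Y_k=E[(u^i)'(x^i)A\,|\,\cF_{\tau_k}]$ in Case H. By (\ref{euler}) and (\ref{mart}), $E[Y_{k+1}|\cF_{\tau_k}]=Y_k$. Since $|Y_k|\le C\exp(CB^*)$, $Y$ is a martingale. Its final value is $(u^i)'(x^i)A$ unless contracts are cancelled, in which case it is $0$.

Let $\varphi$ be an admissible self-financing strategy that supports $(\tilde x_0,\tilde x)\in\R_+\times L^2_+$. Keep $\varphi$ constant after the last open date, and put $Z_k=\varphi_k\cdot Y_k$. At open dates $Y_k$ is a positive multiple of $S_k$. Hence $Z_{k+1}-Z_k=\varphi_k\cdot(Y_{k+1}-Y_k)$, and $Z$ is a martingale transform. Its initial and final values are
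$$
Z_0=(u^i)'(x^i_0)(e^i_0-\tilde x_0),\qquad Z_\infty=(u^i)'(x^i)(\tilde x-e^i).
$$
The process $Z$ is bounded below by an integrable random variable. At open dates this follows from admissibility and the Cauchy--Schwarz inequality. At later dates it follows from $\tilde x\ge0$. A discrete-time martingale transform with a constant initial value and integrable negative parts is a martingale (Jacod and Shiryaev, 1998). Fatou's lemma now gives $EZ_\infty\le Z_0$, that is,
\begin{equation}\label{foc}
(u^i)'(x^i_0)(\tilde x_0-e^i_0)+E\big[(u^i)'(x^i)(\tilde x-e^i)\big]\le0 .
\end{equation}
For $\varphi=\theta^i$ we have $Z_k=m^i_k\widehat V^i_k$ at nodes, and $Z_k$ is bounded after a halt. So $|Z|$ is dominated by an integrable variable, and (\ref{foc}) holds with equality for $(x^i_0,x^i)$. Subtract this equality from (\ref{foc}) and use concavity:
$$
U^i(\tilde x_0,\tilde x)-U^i(x^i_0,x^i)\le(u^i)'(x^i_0)(\tilde x_0-x^i_0)+E\big[(u^i)'(x^i)(\tilde x-x^i)\big]\le0 .
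$$
We have therefore constructed a discrete equilibrium.

\subsection*{Step 7: Convergence}

The mesh is at most $\ell_1^5\le\ep$, and Lemma \ref{lem:cal} gives the assertions about the deterministic grid and the probability of a halt. The estimates in Theorem \ref{thm:main}(b) follow from (\ref{close}), (\ref{cons}), the bound $|y_0|\le\ep$, and the growth bound on $c^i_m$. At an open date in phase $n$,
$$
|y_k|\le\ep,\qquad|\theta_k-\Theta(\tau_k,B(\tau_k),m_k)|\le L_n\sqrt{h_k}\le L_n\ell_n\le\ep .
$$
The functions $\Pi/\Pi_0$ and $\Theta$ are smooth and $N_k\ge\Pi_0/2$, so (\ref{close}) gives the estimate in Theorem \ref{thm:main}(c). Finally, in Cases C and H, $|x^i-x^{*i}|\le C\exp(C|B(T)|)$ on the event of a halt. This event has probability at most $\ep$, so terminal consumptions converge in every $L^p$. This proves Theorems \ref{thm:main} and \ref{thm:sched}. \hfill\rule{2.5mm}{2.5mm}

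\section*{Appendix B: Proofs of Lemmas 1, 2 and 3}

\begin{proof}{Lemma \ref{lem:reg}}
Let $X=b+B(T-t)$ with $t<T$. Suppose $\pi>0$ and $\phi$ have at most exponential growth. Differentiating the Gaussian density gives
\begin{equation}\label{cov}
\partial_b\,\frac{E[\pi(X)\phi(X)]}{E[\pi(X)]}=\frac{{\rm Cov}_\pi(\phi(X),X)}{T-t},
\end{equation}
where the covariance is taken under the probability with density proportional to $\pi(X)$.

(a) The matrix $\cM$ is invertible exactly when the derivative in $b$ of $(\Pi_1,\dots,\Pi_d)/\Pi_0$ is. Apply (\ref{cov}) with $\pi=\xi$. In the first case we get the covariance of two strictly increasing functions of $X$, which is positive. In the second we get the covariance matrix of a vector with a density, which is positive definite. At $t=T$ the derivative is that of $(g_1,\dots,g_d)$.

For (b) and (c), let $\rho^i=-(u^i)'/(u^i)''$, evaluated at $c^i$. Consider a change $dm^j=m^jv^j$ with $v^I=0$, and put $\bar v=\sum_j\rho^jv^j/\sum_j\rho^j$. The Pareto conditions give $d\xi=-\xi\bar v$ and $dc^i=-\rho^i(v^i-\bar v)$. With $\omega^i=f^i+\Theta^i\cdot g$ and $\Theta$ held fixed,
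\begin{equation}\label{jac}
(J\,dm)^i=-E\Big[\xi\big\{\rho^i(v^i-\bar v)+\bar v\,(c^i-\omega^i)\big\}\Big],\qquad E\big[\xi(c^i-\omega^i)\big]=0 .
\end{equation}
The same formulas hold for $DF(m^*)$, with endowments in place of $\omega^i$ and with a date $0$ term added to each expectation. So the arguments below prove both (R2) and (R3).

(b) Here $\bar v=-d\xi/\xi$ is the same at all dates and states, so the term $\bar v(c^i-\omega^i)$ contributes nothing. Consequently
$$
\sum_{i<I}v^i(J\,dm)^i=-E\Big[\xi\sum_{i\le I}\rho^i(v^i-\bar v)^2\Big],
$$
which is negative unless $v=0$. If the aggregate endowment is constant, then $\xi=\xi_0$. With a common constant relative risk aversion, $\xi$ and $\xi_0$ are the same function of $m$ times a power of the aggregate endowment.

(c) Regard the right side of the first formula in (\ref{jac}) as a linear function of all of $v^1,\dots,v^I$. Its coefficients sum to zero. For $j\ne i$, the coefficient of $v^j$ is
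$$
E\Big[\xi\,\frac{\rho^j}{\sum_l\rho^l}\,(\rho^i-c^i+\omega^i)\Big].
$$
This is positive, because $\rho^i\ge c^i$, $\omega^i\ge0$ and $E[\xi\omega^i]=E[\xi c^i]>0$. Dropping the coefficient of $v^I$ leaves a strictly diagonally dominant matrix, which is invertible.
\end{proof}

\begin{proof}{Lemma \ref{lem:step}}
Fix $R$, and let $\bar\beta$ be the column $(1,\beta)$. For small $h$, the measures $\nu_h$ have the following properties.
\begin{itemize}
\item Each moment of $w$ is bounded uniformly in $h$.
\item The matrix $\Sigma_h=\int\bar\beta\bar\beta^\top d\nu_h$ has a uniformly bounded inverse.
\item $\big|\int\chi\,d\nu_h\big|\le Ch$, and $\int\beta_l\,\chi\,d\nu_h=0$ for each $l$.
\item The function $\int H(t',b',m)\,d\nu_h-H(t,b,m)$ and its derivative in $m$ are bounded by $Ch^2$ for $|b|\le R$ and $m\in U'$.
\end{itemize}
In Case I these follow from Doob's inequality, the symmetry of $W$, and optional stopping. Indeed $\Sigma_h={\rm diag}(1,Es\,{\rm Id})$ with $Es\ge1/2$, and the quantities in the last two items are zero. In Cases C and H they follow from the same identities for the untruncated normal law. The removed event has probability at most $C_ph^p$ for every $p$, and $H$ and $H_m$ grow at most exponentially.

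Unless arguments are shown, $H$, its derivatives, $\cM$, $\Theta$ and $J$ are evaluated at $(t,b,m)$. Replace the unknown $\theta$ by a matrix $\alpha$, setting
$$
\theta=\Theta+h\,\alpha\,\cN,\qquad\cN={\rm diag}(1,h^{-1/2}{\rm Id})\,\cM^{-1}.
$$
Let $\|\mu\|_w=\sup|\mu|/w$. We work on the set where $m\in U'$, $\|\eta\|\le1$ and $\|\mu\|_w+|\alpha|\le M$, with $M$ to be chosen. We write $O(\lambda)$ for a quantity that is bounded by $C\lambda$ {\em and} is Lipschitz in $(m,\eta,\mu,\alpha)$ with constant $C\lambda$. Here $C$ may depend on $R$ and $M$, but not on $t,b,h,s,\beta$.

On $E_h$ we have $|b'-b|\le h^{3/8}$ and $|m'-m|\le2Mh^{3/4}$. So for small $h$, all points considered lie in a fixed compact subset of $[0,T]\times\R^d\times U$. Taylor remainders have the required Lipschitz bounds, because their derivatives in $m$ are the corresponding remainders for $H_m$, and their derivatives in $\mu$ carry a factor $h$.

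Since $|\theta-\Theta|\le C\sqrt h$, assumption (\ref{cover}) gives (iv) for small $h$. The arguments of $(u^i)'$ in $\Psi^i$ then lie in a compact subset of $(0,\infty)$. Hence $\Psi^i=O(h^3)$ in every case.

A first-order expansion gives $\Pi'=\Pi+\sqrt h\,\Pi_b\beta+O(hw)$. Therefore
\begin{equation}\label{pexp}
\cM^{-1}\Pi'=(1,\sqrt h\,\beta)+O(hw),\qquad\cN\,\Pi'=\bar\beta+O(\sqrt h\,w).
\end{equation}
Next let $G(\cdot)=V(\cdot)-\Theta\,\Pi(\cdot)$, with $\Theta$ frozen at $(t,b,m)$. At that point $G=0$, $G_b=0$, $G_m=J$ and $G_t=-\frac12\Delta_bG$. Write $G_{bb}[\chi]=\sum_{l,l'}G_{b_lb_{l'}}\chi_{ll'}$. Expand $G$ to second order in $b$ and to first order in $t$ and $m$. The remainder is $O(h^{3/2}|\beta|w+h^2w^2)$, which is $O(h^{11/8}w)$ on $E_h$. Thus
$$
V'-\Theta\,\Pi'=h\Big\{J\mu+\tfrac12G_{bb}[\chi]+\eta^V-\Theta\eta^\Pi+O(h^{3/8}w)\Big\}.
$$
Equation (\ref{budget}) says that the left side equals $h\,\alpha\,\cN\,\Pi'$. Equation (\ref{euler}) says that
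\begin{equation}\label{orth}
\int\mu^i\,\Pi'\,d\nu_h=\frac{m^i\Psi^I-\Psi^i}{h}=O(h^2).
\end{equation}
Multiply (\ref{orth}) by the invertible matrix $\cN$ and use (\ref{pexp}). The two equations become
\begin{equation}\label{system}
\begin{aligned}
J\mu-\alpha\bar\beta&=-\tfrac12G_{bb}[\chi]-\eta^V+\Theta\eta^\Pi+O(h^{3/8}w),\\
\int\mu\,\bar\beta^\top d\nu_h&=O(\sqrt h).
\end{aligned}
\end{equation}

The linear system $J\mu-\alpha\bar\beta=\phi$, $\int\mu\bar\beta^\top d\nu_h=\zeta$ has the unique solution
\begin{equation}\label{inv}
\alpha=\Big(J\zeta-\int\phi\,\bar\beta^\top d\nu_h\Big)\Sigma_h^{-1},\qquad\mu=J^{-1}(\phi+\alpha\bar\beta).
\end{equation}
By (R2), this solution operator is bounded for the norm $\|\cdot\|_w$ and is Lipschitz in $m$, uniformly in $h$. So (\ref{system}) is equivalent to a fixed point equation
$$
(\mu,\alpha)=(\mu^0,\alpha^0)+O(h^{3/8})
$$
in the norm $\|\mu\|_w+|\alpha|$. Here $(\mu^0,\alpha^0)$ solves (\ref{system}) without the remainders. It depends only on the data, is Lipschitz in $(m,\eta)$, and has a bound that does not involve $M$. Choose $M$ to exceed this bound by $1$. For small $h$, the right side maps the ball of radius $M$ into itself and is a contraction with factor $1/2$. Its fixed point is Lipschitz in $(m,\eta)$. It is measurable in the data, being the limit of the iterates started at $0$. This gives the assertions about $\mu$ and $\theta$ in (i) and (iii).

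Define $\Gamma\chi=-\frac12J^{-1}G_{bb}[\chi]$, a smooth function of $(t,b,m)$. By (\ref{inv}) and the third property of $\nu_h$, we have $\|\mu^0-\Gamma\chi\|_w\le C(\|\eta\|+h)$. This gives (ii).

It remains to estimate $D$. Substitute the solution, so that all quantities are Lipschitz functions of $(m,\eta)$. Multiplying (\ref{orth}) by $\cM^{-1}$ and using (\ref{pexp}) gives
\begin{equation}\label{cancel}
\int\mu\,d\nu_h=O(h),\qquad\sqrt h\int\beta_l\,\mu\,d\nu_h=O(h)\quad(1\le l\le d).
\end{equation}
On the other hand,
$$
H(t',b',m')-H(t',b',m)=h\Big(H_m+\sqrt h\sum_l\beta_lH_{mb_l}\Big)\mu+O(h^2w^2).
$$
By (\ref{cancel}), the integral of this expression is $O(h^2)$. The other terms in (\ref{drift}) are $O(h^2)$ by the fourth property of $\nu_h$ and the bound on $\Psi^I$. Hence $D=O(h^2)$, which gives the assertions about $D$ in (i) and (iii).

Finally, choose $L(R)$ nondecreasing in $R$, larger than all the constants above and those needed for $\Gamma$ and $\Pi_0$, and so large that every $h\le1/L(R)$ is small enough.
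\end{proof}

\begin{proof}{Lemma \ref{lem:cal}}
The constants in this proof do not depend on $\ep$ or $L$. Given $\cF_{\tau_k}$, the matrix $\chi_k$ has mean zero and a bounded second moment. The event that $\sup_{u\le1}|W^k(u)|\ge h_k^{-1/8}$ has conditional probability at most $Ch_k^2$; call such a step {\em large}. In particular $P(s_k=1\,|\,\cF_{\tau_k})\ge1/2$ for small $\ep$. Since $\sum h_ks_k\le T$, we get
\begin{equation}\label{total}
E\sum_kh_k\le2T .
\end{equation}
The probability that some step is large is therefore at most $CE\sum h_k^2\le C\ep^5$.

Condition on the start of phase $n$. The phase lasts at most $2\ell_n\le a_n$ units of time. By Doob's inequality with exponent $12$, the probability that (P2) occurs in it is at most $Ca_n^6/a_n^4=Ca_n^2$. The partial sums of $h_j\chi_j$ within the phase form a martingale with second moment at most $C\bar h_n\ell_n\le C\ell_n^6$. So the probability that (P3) occurs is at most $C\ell_n^2\le Ca_n^2$. These probabilities have sum at most $C\ep^2$.

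We now show that the construction stops. Whenever $h_k=T-\tau_k$, it stops at the next date with conditional probability at least $1/2$. So almost surely $h_k=T-\tau_k$ for only finitely many $k$. A phase with infinitely many steps would then have $h_k=\bar h_n$ infinitely often, which (P1) forbids. Suppose instead that there are infinitely many phases. By the Borel--Cantelli lemma, all but finitely many end through (P1). Since $L_n\le L(\max\{R_\ep,B^*+1\})<\infty$, we have $\sum_n\ell_n=\infty$, and hence $\sum_kh_k=\infty$. By (\ref{total}), this has probability zero.

Finally, consider the event that $B^*\le R_\ep-1$, that no step is large, and that (P2) and (P3) never occur. Its probability is at least $1-\ep/2-C\ep^5-C\ep^2\ge1-\ep$. On this event $L_n=L(R_\ep)$ for all $n$, $s_k=1$ for all $k$, and phases end only through (P1). By induction, all the $h_k$ and $\tau_k$ are deterministic there, and we have just shown that they are finite in number.
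\end{proof}

\end{document}
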